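\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\def\A{{\mathcal{A}}}
\def\P{{\mathcal{P}}}
\def\X{{\mathcal{X}}}
\def\Risk{{\mathcal{E}}}
\def\E{{\mathbb{E}}}
\def\R{{\mathbb{R}}}
\def\1{{\mathbf{1}}}
\def\LN{\succeq_{\mathsf{ln}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Comparison of Channels: Less Noisy Domination\\under Repeated Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
How many independent looks at an input through a channel $V$ are dominated, in the less noisy sense, by $n$ looks through a channel $W$? For every pair of finite channels, with no assumption on their zero entries, we show that the answer is $Rn-O(\sqrt{n\log n})$. The rate $R$ is the least ratio of the values taken at $W$ and $V$ by an explicit family of multivariate R\'enyi divergences of order at most two. Under a non-degeneracy condition the error term is $O(\log n)$, which is optimal. The rate formula extends to general output spaces with finite $\chi^2$-divergences, including Gaussian channels. We use it to determine all additive functionals of strictly positive channels that respect the less noisy preorder. Finally, we show that a $q$-ary symmetric channel dominates, at rate at least $3/4$, every $q\times q$ channel with the same minimum entry, and that this constant is sharp.
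\end{abstract}

\tableofcontents

\section{Introduction}
\label{Sec: Intro}

A channel $W$ is \textit{less noisy} than a channel $V$ if its output carries at least as much mutual information about every variable that is encoded into the common input \cite{KM}. This relation tensorizes, so information theoretic impossibility results for observations through $W$ hold for $V$ as well. Domination by an erasure channel is the same thing as a strong data processing inequality \cite{PW}. Makur and Polyanskiy \cite{MP} characterized the relation by $\chi^2$-divergence and gave criteria for domination by a $q$-ary symmetric channel. One of their aims was to transfer sample complexity lower bounds from one noise model to another.

For that purpose a yes-or-no comparison is restrictive. Two channels are often incomparable, and one would then like to know the rate at which observations through one can be traded for observations through the other. This paper determines that rate when each input is observed repeatedly. Three subsections of definitions and background come first. Subsection \ref{Sec: Question} poses the question, and section \ref{Sec: Main} answers it.

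\subsection{Preliminaries}

All channels have the input alphabet $\X=\{1,\dots,q\}$ with $q\ge2$. Output alphabets are finite unless stated otherwise. We write $\P_q$ for the simplex of probability mass functions (pmfs) on $\X$, $\P_q^\circ$ for its relative interior, and $e_1,\dots,e_q$ for its vertices. A channel $W$ is a stochastic matrix with rows $W_x$. It maps an input pmf $P$ to the output pmf $PW$, and a function $h$ of the output to the vector $Wh\in\R^q$ of its conditional means. We denote the Kullback-Leibler (KL) and $\chi^2$-divergences by $D(\cdot\|\cdot)$ and $\chi^2(\cdot\|\cdot)$. Logarithms are natural, $\infty\ge\infty$ is true, and $0\cdot\infty=0$.

The channel $W\odot V$ has rows $W_x\otimes V_x$, so it observes the \textit{same} input through $W$ and $V$ independently. The \textit{$n$-look channel} is $W^{(n)}\triangleq W\odot\cdots\odot W$, with $n$ factors. The \textit{$q$-ary symmetric channel} $S_\delta$ has diagonal entries $1-\delta$ and off-diagonal entries $\delta/(q-1)$.

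\subsection{Channel preorders and large samples}

\begin{definition}[Less Noisy Preorder \cite{KM}]
We write $W\LN V$ if $I(U;Y_W)\ge I(U;Y_V)$ for every Markov chain $U\to X\to(Y_W,Y_V)$, where $Y_W$ and $Y_V$ are the outputs of $W$ and $V$.
\end{definition}

\begin{proposition}[$\chi^2$-Divergence Characterization {\cite[Theorem 1]{MP}}]
\label{Prop: Chi}
For Markov kernels with arbitrary output spaces, $W\LN V$ if and only if $\chi^2(PW\|QW)\ge\chi^2(PV\|QV)$ for all input distributions $P,Q$.
\end{proposition}

The stronger \textit{degradation} (or Blackwell) preorder requires that $V=WA$ for a channel $A$. Its behavior under repetition has been studied since \cite{Blackwell}. Mu, Pomatto, Strack, and Tamuz \cite{MPST} showed that for two inputs and bounded likelihood ratios it is governed by the R\'enyi divergences of all orders. Farooq, Fritz, Haapasalo, and Tomamichel \cite{FFHT} treated any number of inputs when all rows have the same support, using the theory of preordered semirings. Some other support patterns are covered in \cite{VTH}, and continuous outputs in \cite{H26}.

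We know of no corresponding result for the less noisy preorder. Makur and Zheng \cite{MZ} proved that it is characterized by any non-linear operator convex $f$-divergence, which shows that it respects the R\'enyi divergences of order at most two. The capacity of $W^{(n)}$ for large $n$ is studied in \cite{RW}.

\subsection{Multivariate R\'enyi divergences}

For $\alpha\in\R^q$ with $\sum_x\alpha_x=1$ and $\max_x\alpha_x\ne1$, we follow \cite{FFHT} and set:
\begin{equation}
\Phi_\alpha(W)\triangleq\sum_y\prod_{x\in\X}W_x(y)^{\alpha_x},\qquad
D_\alpha(W)\triangleq\frac{\log\Phi_\alpha(W)}{\max_x\alpha_x-1}.
\end{equation}
Factors with $\alpha_x=0$ are omitted. A term is $0$ if it contains zero raised to a positive power. Otherwise, it is $\infty$ if it contains zero raised to a negative power. Only two kinds of exponent will be needed.

\begin{definition}[Admissible Exponents]
The set $\A$ consists of:
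\begin{enumerate}
\item the \textit{pairs} $\alpha=(1-t)e_i+te_j$, with $i\ne j$ and $0<t<1$,
\item the \textit{stars} $\alpha=2e_x-\beta$, with $x\in\X$ and $\beta\in\P_q\setminus\{e_x\}$.
\end{enumerate}
\end{definition}

A pair gives an ordinary R\'enyi divergence, of order in $[\frac12,1)$, between two rows. A star has one entry in $(1,2]$ and no other positive entry, and it compares one row with several others at once. For a star, Jensen's inequality yields:
\begin{equation}
\label{Eq: Jensen}
\log\Phi_{2e_x-\beta}(W)=\log\E_{W_x}\bigg[\prod_{k\ne x}\Big(\frac{W_x}{W_k}\Big)^{\beta_k}\bigg]\ge\sum_{k\ne x}\beta_kD(W_x\|W_k).
\end{equation}
For all $\alpha\in\A$ we have $D_\alpha(W)\in[0,\infty]$ and $D_\alpha(W\odot V)=D_\alpha(W)+D_\alpha(V)$. If the rows of $W$ are distinct, then $\inf_{\alpha\in\A}D_\alpha(W)>0$. This follows from \eqref{Eq: Jensen} and the monotonicity of R\'enyi divergence in its order.

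\subsection{Main question and motivation}
\label{Sec: Question}

Our question is: \textit{How many looks through $V$ are dominated by $n$ looks through $W$?} In other words, we seek:
\begin{equation}
m^\star(n)\triangleq\sup\big\{m\ge0:W^{(n)}\LN V^{(m)}\big\}.
\end{equation}

This quantity has a statistical meaning. Suppose that a parameter $U$ generates hidden symbols $X_1,\dots,X_N$ with an arbitrary joint law, and that each symbol is measured several times. If $m\le m^\star(n)$, then tensorization \cite{PW} shows that $n$ measurements per symbol through $W$ reveal at least as much about $U$ as $m$ measurements through $V$. This holds for every model and every $N$.

It also has a cryptographic meaning. Suppose that a receiver gets $m$ looks at each transmitted symbol through $V$, and an eavesdropper gets $n$ looks through $W$. By \cite{CK78}, the secrecy capacity is positive exactly when $m>m^\star(n)$.

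The difficulty is that the comparison must hold for all input distributions, including those whose entries are exponentially small in $n$ at several different scales. Error exponents computed at a fixed prior do not see these distributions.

\section{Main results}
\label{Sec: Main}

The results answer four questions:
\begin{enumerate}
\item \textit{Is there a single-letter formula for the growth of $m^\star(n)$?}\\
Theorem \ref{Thm: Rate} gives one for all finite channels.
\item \textit{Does the formula survive for continuous outputs?}\\
Theorem \ref{Thm: General} shows that it does under a second moment condition.
\item \textit{Which additive measures of information respect the less noisy preorder?}\\
Theorem \ref{Thm: Additive} lists all of them.
\item \textit{What does repetition gain for domination by a symmetric channel?}\\
Theorem \ref{Thm: Symmetric} gives a minimum entry criterion with a sharp constant.
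\end{enumerate}

\subsection{The exchange rate between two channels}

Define the \textit{exchange rate}:
\begin{equation}
\label{Eq: R}
R(W,V)\triangleq\sup\big\{r\ge0:\;rD_\alpha(V)\le D_\alpha(W)\ \text{for all}\ \alpha\in\A\big\}.
\end{equation}
Equivalently, $R(W,V)=\inf_{\alpha\in\A}D_\alpha(W)/D_\alpha(V)$, where $0/0$ and $\infty/\infty$ are read as $\infty$.

\begin{theorem}[Exchange Rate for Less Noisy Domination]
\label{Thm: Rate}
Let $W$ and $V$ be any finite channels on $\X$, and let $R=R(W,V)$. If $R=\infty$, then $m^\star(n)=\infty$ for all $n\ge1$. If $R<\infty$, then:
\begin{enumerate}
\item $m^\star(n)\le Rn$ for every $n\ge1$.
\item $m^\star(n)\ge Rn-O(\sqrt{n\log n})$.
\item $m^\star(n)\ge Rn-O(\log n)$, provided that $R\,D(V_i\|V_j)<D(W_i\|W_j)$ whenever $0<D(W_i\|W_j)<\infty$.
\end{enumerate}
The implied constants depend only on $W$ and $V$.
\end{theorem}

Proposition \ref{Prop: Log} shows that the logarithm in part 3 cannot be reduced. For equal numbers of looks, the theorem gives the following test.

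\begin{corollary}[Domination in Large Samples]
If $R(W,V)>1$, then $W^{(n)}\LN V^{(n)}$ for all large $n$. If $R(W,V)<1$, then this holds for no $n\ge1$.
\end{corollary}

For degradation of strictly positive channels, the corresponding conditions involve the whole simplex of non-negative exponents, and stars of every order up to infinity \cite{FFHT}. Theorem \ref{Thm: Rate} says that the less noisy preorder retains just the edges of the simplex and the stars up to order two. Section \ref{Sec: Symmetric} shows that the two rates can differ by an arbitrarily large factor. It also shows that divergences between two rows do not suffice when $q\ge3$.

Our proof does not use preordered semirings. It constructs unbiased estimators explicitly, and this is what allows arbitrary supports and yields the error terms.

\subsection{General output spaces}

Call a Markov kernel $W$ from $\X$ to a measurable space \textit{regular} if $\chi^2(W_i\|W_j)<\infty$ for all $i,j$. For such kernels, $\Phi_\alpha$ is defined by the corresponding integral.

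\begin{theorem}[Exchange Rate for Regular Kernels]
\label{Thm: General}
If $W$ and $V$ are regular, then $\lim_{n\to\infty}m^\star(n)/n=R(W,V)$.
\end{theorem}

For example, let $W_x=\mathcal N(a_x,I)$ and $V_x=\mathcal N(b_x,I)$, so that the number of looks is the signal-to-noise ratio. Here $2\log\Phi_\alpha(W)=\|\sum_x\alpha_xa_x\|^2-\sum_x\alpha_x\|a_x\|^2$, and the pairs give the same ratios as the stars with $\beta=e_k$. Hence:
\begin{equation}
R(W,V)=\inf_{x\in\X,\;\beta\in\P_q}\;\frac{\sum_k\beta_k\|a_k-a_x\|^2+\big\|\sum_k\beta_k(a_k-a_x)\big\|^2}{\sum_k\beta_k\|b_k-b_x\|^2+\big\|\sum_k\beta_k(b_k-b_x)\big\|^2}.
\end{equation}

\subsection{Additive monotones}

\begin{theorem}[Additive Monotones of the Less Noisy Preorder]
\label{Thm: Additive}
Let $\Psi$ be a real function on the finite, strictly positive channels on $\X$. The following are equivalent:
\begin{enumerate}
\item $\Psi(W\odot V)=\Psi(W)+\Psi(V)$ for all $W,V$, and $\Psi(W)\ge\Psi(V)$ whenever $W\LN V$.
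\item There are constants $c_{ij}\ge0$ and a finite Borel measure $\sigma$ on $\A$ such that for all $W$:
$$\Psi(W)=\sum_{i\ne j}c_{ij}D(W_i\|W_j)+\int_\A D_\alpha(W)\,d\sigma(\alpha).$$
\end{enumerate}
\end{theorem}

No continuity of $\Psi$ is assumed. Representations of this kind for the degradation preorder appear in \cite{MPST,H25}.

\subsection{Domination by symmetric channels}

For the two standard reference channels, the numerators in the rate formula are explicit. The erasure channel with erasure probability $\xi\in(0,1)$ has $\Phi_\alpha=\xi$ on pairs and $\Phi_\alpha=\infty$ on stars. Its exchange rate against $V$ is therefore $\log(1/\xi)$ divided by the largest Chernoff information between two rows of $V$ (cf. \cite{OP}). For the symmetric channel with $0<\delta<\frac{q-1}{q}$:
\begin{equation}
\label{Eq: Phi Symmetric}
\Phi_\alpha(S_\delta)=\frac{\sum_{x\in\X}\kappa^{\alpha_x}}{\kappa+q-1},\qquad\kappa\triangleq\frac{(q-1)(1-\delta)}{\delta}.
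\end{equation}

\begin{theorem}[Minimum Entry Criterion]
\label{Thm: Symmetric}
Let $V$ be a $q\times q$ channel with minimum entry $\nu\in(0,1/q)$. Then:
$$R\big(S_{(q-1)\nu},V\big)\ge\tfrac34.$$
No larger constant is valid for all $q$, $\nu$, and $V$.
\end{theorem}

For a single look, the criterion of \cite[Theorem 2]{MP} permits only $\delta\approx\nu$ when $q\nu$ is small. We check in section \ref{Sec: Symmetric} that this restriction is unavoidable, even for the less noisy preorder. With repeated looks, the symmetric channel may have about $q$ times that crossover probability, at the asymptotic cost of one third more observations.

\subsection{Outline}

Section \ref{Sec: Necessary} proves part 1 of Theorem \ref{Thm: Rate}. Section \ref{Sec: Estimation} develops bounds on unbiased estimators, and section \ref{Sec: Sufficient} uses them to finish the proof. Section \ref{Sec: Extensions} proves Theorems \ref{Thm: General} and \ref{Thm: Additive}. Section \ref{Sec: Symmetric} proves Theorem \ref{Thm: Symmetric} and gives examples.

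\section{Necessary conditions for less noisy domination}
\label{Sec: Necessary}

We express each admissible $\Phi_\alpha$ as an average of $\chi^2$-divergences. The tool is a classical Dirichlet average \cite{Carlson}. Let $\beta\in\P_q$ and $\pi\sim\mathsf{Dirichlet}(\beta)$, with $\pi_k=0$ when $\beta_k=0$. For all $a\in[0,\infty)^q$:
\begin{equation}
\label{Eq: Dirichlet}
\E\bigg[\frac1{\sum_k\pi_ka_k}\bigg]=\prod_ka_k^{-\beta_k}.
\end{equation}
Indeed, let $Z$ be a standard exponential variable independent of $\pi$. The variables $Z\pi_k$ are independent and $\mathsf{Gamma}(\beta_k)$, so for positive $a$ both sides equal $\E[\exp(-Z\sum_k\pi_k(a_k-1))]$. Monotone convergence handles zero entries.

\begin{proposition}[Monotonicity of Admissible Divergences]
\label{Prop: Monotone}
If $W\LN V$, then $D_\alpha(W)\ge D_\alpha(V)$ for all $\alpha\in\A$. This holds for finite channels and for regular kernels.
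\end{proposition}

\begin{proof}
For a star, apply \eqref{Eq: Dirichlet} with $a_k=W_k(y)$, multiply by $W_x(y)^2$, and sum over $y\in\supp W_x$:
\begin{equation}
\label{Eq: Star Average}
\Phi_{2e_x-\beta}(W)=1+\E\big[\chi^2(W_x\|\pi W)\big].
\end{equation}
For a pair, let $\lambda\sim\mathsf{Beta}(t,1-t)$ and $M=\lambda W_i+(1-\lambda)W_j$. On the common support of $W_i$ and $W_j$, \eqref{Eq: Dirichlet} gives $W_i^{1-t}W_j^t=\E[W_iW_j/M]$. Substituting $W_j=(M-\lambda W_i)/(1-\lambda)$ and summing over $y$:
\begin{equation}
\label{Eq: Pair Average}
\Phi_{(1-t)e_i+te_j}(W)=1-\E\Big[\tfrac{\lambda}{1-\lambda}\,\chi^2(W_i\|M)\Big].
\end{equation}
Both identities hold for regular kernels by Tonelli's theorem. Now apply Proposition \ref{Prop: Chi}.
\end{proof}

If $W^{(n)}\LN V^{(m)}$, then $nD_\alpha(W)\ge mD_\alpha(V)$ on $\A$, and so $m\le Rn$. This proves part 1 of Theorem \ref{Thm: Rate} and the upper bound in Theorem \ref{Thm: General}.

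\section{Unbiased estimation from repeated observations}
\label{Sec: Estimation}

\subsection{A variance criterion}

The following criterion rests on the classical duality between $\chi^2$-divergence and unbiased estimation, cf. \cite{Barankin}. Related criteria have recently been used for quantum channels \cite{ZW,Hirche}.

\begin{proposition}[Variance Criterion]
\label{Prop: Variance}
Suppose that for every $\pi\in\P_q^\circ$ and every function $g$ of the output of $V$, some function $h$ of the output of $W$ satisfies:
$$Wh=Vg\quad\text{and}\quad\sum_x\pi_x\Var_{W_x}(h)\le\sum_x\pi_x\Var_{V_x}(g).$$
Then $W\LN V$.
\end{proposition}

\begin{proof}
For $P\in\P_q$ and $\pi\in\P_q^\circ$, the variational formula for $\chi^2$-divergence and the law of total variance give:
$$\chi^2(PV\|\pi V)=\max_g\Big\{2(P-\pi)Vg-\Var_\pi(Vg)-\sum_x\pi_x\Var_{V_x}(g)\Big\}.$$
The same formula holds for $W$, so $\chi^2(PW\|\pi W)\ge\chi^2(PV\|\pi V)$. Let $\pi$ tend to any $Q\in\P_q$. Both sides converge in $[0,\infty]$ to their values at $Q$, and Proposition \ref{Prop: Chi} applies.
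\end{proof}

With many looks, the two $\chi^2$-divergences can be exponentially close to each other. The two variances, however, will differ by a superpolynomial factor. We can therefore afford polynomial losses in all that follows.

\subsection{Types}

Fix a finite channel $T$, a large number $\ell$ of looks, and a prior $\pi\in\P_q^\circ$. We write $A\lesssim B$ if $A\le\ell^CB$ for all $\ell\ge\ell_0$, where $C$ and $\ell_0$ depend only on $T$. In particular, \textit{they do not depend on $\pi$}. We write $A\asymp B$ if $A\lesssim B\lesssim A$. The standard facts about types that we use are in \cite[Chapter 2]{CKbook}.

A \textit{type} $\tau$ is the vector of counts of the output letters among the $\ell$ looks. There are polynomially many types. Let $p_x(\tau)$ be the probability of $\tau$ under input $x$, and define:
\begin{equation}
\mu(\tau)\triangleq\max_k\pi_kp_k(\tau),\qquad
F_x\triangleq\max_{\tau:\,p_x(\tau)>0}\frac{p_x(\tau)^2}{\mu(\tau)},\qquad
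O_{ij}\triangleq\sum_\tau\min\{\pi_ip_i(\tau),\pi_jp_j(\tau)\}.
\end{equation}
Note that $F_x\le1/\pi_x$ and $O_{ij}\le\pi_i$. Let $\hat x(\tau)$ be an input that attains $\mu(\tau)$.

Let $\tau^x$ be a most likely type under input $x$. Moving one count cannot increase its probability, so:
\begin{equation}
\label{Eq: Mode}
\frac{\tau^x(b)}{T_x(b)}\le\frac{\tau^x(a)+1}{T_x(a)}\qquad\text{for all }a,b\in\supp T_x.
\end{equation}
Averaging \eqref{Eq: Mode} over $a$, or over $b$, with weights $T_x$ shows that $\tau^x=\ell T_x+O(1)$. Thus $\supp\tau^x=\supp T_x$ for large $\ell$, and:
\begin{equation}
\label{Eq: Typical}
p_x(\tau^x)\asymp1,\qquad\frac{p_k(\tau^x)}{p_x(\tau^x)}=e^{-\ell D(T_x\|T_k)+O(1)},
\end{equation}
where the ratio is zero if the divergence is infinite.

For a function $g$ of the type and a target $f\in\R^q$, the \textit{risk} is $\Risk(g,f)\triangleq\sum_{k,\tau}\pi_kp_k(\tau)(g(\tau)-f_k)^2$. Keeping a single term gives:
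\begin{equation}
\label{Eq: One Term}
|g(\tau)-f_k|\le\sqrt{\frac{\Risk(g,f)}{\pi_kp_k(\tau)}}\qquad\text{whenever }p_k(\tau)>0.
\end{equation}

\subsection{Rigidity of estimators}

The next lemma drives both the lower and the upper bound on variance. It says that an estimator with small risk is nearly constant under input $x$, even if $\pi_x$ itself is negligible.

\begin{lemma}[Rigidity]
\label{Lemma: Rigidity}
For all $g$, $f$, and $x$:
$$\sum_\tau p_x(\tau)\,|g(\tau)-g(\tau^x)|\lesssim\sqrt{F_x\,\Risk(g,f)}.$$
\end{lemma}

\begin{proof}
Let $S=\supp T_x$ and $\Risk=\Risk(g,f)$. Call $\tau\to\tau'$ a \textit{step} if $\tau'$ is obtained by moving one count from a letter $a$ to a letter $b$, and $\supp\tau\subseteq\supp\tau'\subseteq S$. Both $a$ and $b$ then lie in $\supp\tau'$. So every $k$ with $p_k(\tau')>0$ has $p_k(\tau)>0$ and:
\begin{equation}
\label{Eq: Step Ratio}
\frac{p_k(\tau')}{p_k(\tau)}=\frac{\tau(a)\,T_k(b)}{(\tau(b)+1)\,T_k(a)}\asymp1.
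\end{equation}
Apply \eqref{Eq: One Term} at both ends of the step, with $k=\hat x(\tau')$:
\begin{equation}
\label{Eq: Step}
|g(\tau)-g(\tau')|\lesssim\sqrt{\frac{\Risk}{\mu(\tau')}}\le\frac{\sqrt{F_x\Risk}}{p_x(\tau')}.
\end{equation}

We now join any $\tau$ with $p_x(\tau)>0$ to $\tau^x$ by steps. First, fill in the missing letters of $S$, each time taking a count from a most frequent letter. This takes at most $|S|$ steps, so by \eqref{Eq: Step Ratio} it changes $p_x$ by at most a polynomial factor. Next, repeatedly move a count from a letter that is more frequent than in $\tau^x$ to one that is less frequent. This reaches $\tau^x$ in at most $\ell$ steps and keeps the support equal to $S$. By \eqref{Eq: Mode} and \eqref{Eq: Step Ratio}, it never decreases $p_x$.

Hence $p_x(\tau')\gtrsim p_x(\tau)$ for every $\tau'$ on the path. Summing \eqref{Eq: Step} along the path gives $p_x(\tau)|g(\tau)-g(\tau^x)|\lesssim\sqrt{F_x\Risk}$. Summing over $\tau$ proves the lemma.
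\end{proof}

\begin{lemma}[Lower Bounds on Variance]
\label{Lemma: Lower}
Suppose that $g$ is unbiased for $f$, that is, $f_x=\sum_\tau p_x(\tau)g(\tau)$ for all $x$. Then for $i\ne j$:
\begin{align}
O_{ij}\,(f_i-f_j)^2&\le2\,\Risk(g,f),\label{Eq: Lower Pair}\\
(f_i-f_j)^2&\lesssim\Big(F_i+\frac{e^{\ell D(T_i\|T_j)}}{\pi_j}\Big)\Risk(g,f)\qquad\text{if }D(T_i\|T_j)<\infty.\label{Eq: Lower Star}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $(f_i-f_j)^2\le2(g(\tau)-f_i)^2+2(g(\tau)-f_j)^2$. For the second, unbiasedness and Lemma \ref{Lemma: Rigidity} bound $|f_i-g(\tau^i)|$, while \eqref{Eq: Typical} and \eqref{Eq: One Term} bound $|g(\tau^i)-f_j|$.
\end{proof}

In the other direction, we start from the maximum a posteriori estimator and remove its bias. A constant number of extra looks lets us correct the bias at one input without disturbing the others.

\begin{lemma}[Construction of Unbiased Estimators]
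\label{Lemma: Upper}
Suppose that the rows of $T$ are distinct, and put $k(x)\triangleq\hat x(\tau^x)$. For every $f\in\R^q$ there is a function $h$ of $\ell+q-1$ looks with $T^{(\ell+q-1)}h=f$ and:
\begin{equation}
\label{Eq: Upper}
\sum_x\pi_x\Var(h\mid X=x)\lesssim\sum_{i\ne j}O_{ij}(f_i-f_j)^2+\sum_x\frac{(f_x-f_{k(x)})^2}{F_x}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ denote the first sum on the right, and put $g(\tau)=f_{\hat x(\tau)}$. When $\hat x(\tau)=j$ we have $\pi_ip_i(\tau)\le\pi_jp_j(\tau)$, so $\Risk(g,f)\le M$. Let $b_x=f_x-\sum_\tau p_x(\tau)g(\tau)$. Since $g(\tau^x)=f_{k(x)}$, Lemma \ref{Lemma: Rigidity} gives:
\begin{equation}
\label{Eq: Bias}
b_x^2\lesssim(f_x-f_{k(x)})^2+F_xM.
\end{equation}

Fix $x$, and label the $q-1$ extra looks as $(Y_k)_{k\ne x}$. Choose letters $z_k$ with $T_k(z_k)\ne T_x(z_k)$, and set:
$$\phi_x=\prod_{k\ne x}\frac{\1\{Y_k=z_k\}-T_k(z_k)}{T_x(z_k)-T_k(z_k)}.$$
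This variable is bounded by a constant. Its mean is $1$ under input $x$ and $0$ under every other input. Let $\rho_x$ be a type that attains $F_x$, let $\tau$ be the type of the first $\ell$ looks, and put $h_x=\phi_x\1\{\tau=\rho_x\}/p_x(\rho_x)$. Then:
$$\E[h_x\mid X=j]=\1\{j=x\},\qquad\sum_j\pi_j\E[h_x^2\mid X=j]\lesssim\frac{\mu(\rho_x)}{p_x(\rho_x)^2}=\frac1{F_x}.$$
So $h=g(\tau)+\sum_xb_xh_x$ is unbiased for $f$, and its average variance is $\lesssim M+\sum_xb_x^2/F_x$. Now use \eqref{Eq: Bias}.
\end{proof}

\subsection{Exponents}

It remains to evaluate $F_i$ and $O_{ij}$. This is where the stars and the pairs arise. Put $L_{ij}\triangleq\log(\pi_j/\pi_i)$. For fixed $i$, and for fixed $i\ne j$, define:
$$\Lambda_T(\beta)\triangleq\log\Phi_{2e_i-\beta}(T),\qquad
\psi_T(t)\triangleq-\log\sum_{y\in\supp T_i\cap\supp T_j}T_i(y)^{1-t}T_j(y)^t,$$
for $\beta\in\P_q$ and $t\in[0,1]$. The function $\Lambda_T$ is finite and smooth on the face of $\P_q$ spanned by $\{e_k:D(T_i\|T_k)<\infty\}$, and it is infinite elsewhere.

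\begin{lemma}[Exponents]
\label{Lemma: Exponents}
We have:
\begin{align}
\pi_iF_i&\asymp\exp\min_{\beta\in\P_q}\Big\{\ell\Lambda_T(\beta)-\sum_k\beta_kL_{ik}\Big\},\label{Eq: F Exponent}\\
O_{ij}/\pi_i&\asymp\exp\min_{0\le t\le1}\big\{tL_{ij}-\ell\psi_T(t)\big\},\label{Eq: O Exponent}
\end{align}
where both sides of \eqref{Eq: O Exponent} vanish if $T_i$ and $T_j$ have disjoint supports.
\end{lemma}

\begin{proof}
The upper bounds follow from the multinomial theorem, since a weighted geometric mean lies between the minimum and the maximum.

For the lower bounds, consider a non-empty set $S$ of letters and, for $k$ in a finite set $K$, numbers $a_k>0$ and functions $c_k:S\to(0,\infty)$. Put $c_k(\tau)=\binom{\ell}{\tau}\prod_yc_k(y)^{\tau(y)}$. We claim that some type $\tau$ with support exactly $S$ satisfies:
\begin{equation}
\label{Eq: Minimax}
\min_{k\in K}a_kc_k(\tau)\gtrsim\min_\beta\prod_ka_k^{\beta_k}\Big(\sum_{y\in S}\prod_kc_k(y)^{\beta_k}\Big)^{\ell},
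\end{equation}
uniformly in the $a_k$, where $\beta$ ranges over pmfs on $K$. With $H$ denoting entropy, the function:
$$\sum_k\beta_k\Big(\log a_k+\ell H(P)+\ell\sum_yP(y)\log c_k(y)\Big)$$
is concave in the pmf $P$ on $S$ and linear in $\beta$. Its maximum over $P$ is the logarithm of the expression being minimized on the right of \eqref{Eq: Minimax}. By the minimax theorem, a single $P$ makes every bracket at least the logarithm of that minimum. Round $\ell P$ to a type with support $S$, changing each entry by $O(1)$. Each bracket then differs from $\log(a_kc_k(\tau))$ by $O(\log\ell)$, which proves the claim.

For \eqref{Eq: O Exponent}, take $K=\{i,j\}$, $a_k=\pi_k$, $c_k=T_k$, and $S=\supp T_i\cap\supp T_j$. For \eqref{Eq: F Exponent}, take $S=\supp T_i$, $K=\{k:S\subseteq\supp T_k\}$, $a_k=1/\pi_k$, and $c_k=T_i^2/T_k$. A type with support exactly $S$ has probability zero under the inputs outside $K$, so the left side of \eqref{Eq: Minimax} equals $p_i(\tau)^2/\mu(\tau)$.
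\end{proof}

\section{Sufficient conditions for less noisy domination}
\label{Sec: Sufficient}

Assume for now that $0<R=R(W,V)<\infty$ and that the rows of $W$ are distinct. Write $d_{ij}=D(W_i\|W_j)\in(0,\infty]$ for $i\ne j$. Consider integers $n,m$ with $Rn/4\le m\le Rn$, and numbers $0<\varepsilon\le\theta\le\frac12$, such that:
\begin{align}
mD_\alpha(V)&\le(1-\varepsilon)\,nD_\alpha(W)&&\text{for all }\alpha\in\A,\label{Eq: H1}\\
mD(V_i\|V_j)&\le(1-\theta)\,nd_{ij}&&\text{for all }i\ne j.\label{Eq: H2}
\end{align}
Fix $\pi\in\P_q^\circ$. We apply section \ref{Sec: Estimation} to $(T,\ell)=(W,n)$ and to $(T,\ell)=(V,m)$, and distinguish the two by superscripts. Constants depend only on $W$ and $V$, and not on $\pi$, $\varepsilon$, or $\theta$.

Say that \textit{$j$ hides $i$} if $j\ne i$, $d_{ij}<\infty$, and $L_{ij}\ge(1-\frac\theta2)nd_{ij}$. Informally, the prior advantage of $j$ then nearly cancels, or exceeds, the typical evidence for $i$.

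\begin{lemma}[Exponential Gaps]
\label{Lemma: Gap}
There is a constant $c>0$ such that:
\begin{enumerate}
\item If some $j$ hides $i$, then $F_i^V\lesssim e^{-c\varepsilon\theta n}F_i^W$.
\item If $i\ne j$ and neither hides the other, then $O_{ij}^W\lesssim e^{-c\varepsilon\theta n}O_{ij}^V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=c_0\theta$, where $c_0\in(0,\frac12)$ is a sufficiently small constant.

\textbf{Part 1:} Let $\varphi_W(\beta)$ and $\varphi_V(\beta)$ be the functions minimized in \eqref{Eq: F Exponent}, and let $\beta^*$ minimize $\varphi_W$. By \eqref{Eq: H1}, $\Lambda_V$ is finite on the face where $\Lambda_W$ is finite, and:
\begin{equation}
\label{Eq: Gap Star}
\varphi_V(\beta^*)\le\varphi_W(\beta^*)-\varepsilon n\Lambda_W(\beta^*).
\end{equation}
If $1-\beta_i^*\ge s$, then \eqref{Eq: Jensen} gives $\Lambda_W(\beta^*)\ge s\min_{k\ne i}d_{ik}$, and we are done by Lemma \ref{Lemma: Exponents}.

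Otherwise, let $\beta=\beta^*+s(e_j-e_i)$, which lies in the same face. The derivative of $\Lambda_V$ at $e_i$ in the direction $e_j-e_i$ is $D(V_i\|V_j)$. The segment from $\beta^*$ to $\beta$ is within distance $O(s)$ of $e_i$, so this derivative is at most $D(V_i\|V_j)+Cs$ along the segment. Using \eqref{Eq: H2} and the fact that $j$ hides $i$:
$$\varphi_V(\beta)-\varphi_V(\beta^*)\le s\big(mD(V_i\|V_j)+Csm-L_{ij}\big)\le s\big(CsRn-\tfrac12\theta nd_{ij}\big)\le-\tfrac14s\theta nd_{ij}.$$
Since $\theta\ge\varepsilon$, this and \eqref{Eq: Gap Star} give $\min\varphi_V\le\min\varphi_W-c\varepsilon\theta n$.

\textbf{Part 2:} If $W_i$ and $W_j$ have disjoint supports, then $O_{ij}^W=0$. Otherwise $\psi_W$ is smooth, concave, and non-negative on $[0,1]$, with $\psi_W(\frac12)>0$. By \eqref{Eq: H1} and continuity, $\psi_V$ is finite and $m\psi_V\le(1-\varepsilon)n\psi_W$ on $[0,1]$. Let $\omega_W(t)$ and $\omega_V(t)$ be the functions minimized in \eqref{Eq: O Exponent}, and let $t^*$ minimize $\omega_V$. Exchanging $i$ and $j$ if necessary, we may assume that $t^*\le\frac12$. We have:
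\begin{equation}
\label{Eq: Gap Pair}
\omega_W(t^*)\le\omega_V(t^*)-\varepsilon n\psi_W(t^*).
\end{equation}
If $t^*\ge s$, then concavity gives $\psi_W(t^*)\ge2s\psi_W(\frac12)$. If $d_{ij}=\infty$, then $\psi_W(0)>0$ and $\psi_W(t^*)\ge\min\{\psi_W(0),\psi_W(\frac12)\}$. In both cases \eqref{Eq: Gap Pair} suffices.

In the remaining case, $t^*<s$ and $\psi_W'(0)=d_{ij}<\infty$. Since $j$ does not hide $i$:
$$\omega_W(t^*+s)-\omega_W(t^*)\le s\big(L_{ij}-nd_{ij}+Csn\big)\le-\tfrac14s\theta nd_{ij}.$$
With \eqref{Eq: Gap Pair}, this gives $\min\omega_W\le\min\omega_V-c\varepsilon\theta n$, and Lemma \ref{Lemma: Exponents} applies.
\end{proof}

\begin{proposition}[Domination with Slack]
\label{Prop: Slack}
There are constants $K$ and $n_0$ such that, in the setting above, $n\ge n_0$ and $\varepsilon\theta n\ge K\log n$ imply $W^{(n+q-1)}\LN V^{(m)}$.
\end{proposition}

\begin{proof}
We verify the criterion of Proposition \ref{Prop: Variance}. Let $\pi$ and $g$ be given, and put $f=V^{(m)}g$. Averaging $g$ over permutations of the looks preserves $f$ and does not increase any variance, so we may assume that $g$ is a function of the type. Its average variance is then $\Risk=\Risk(g,f)$. Let $h$ be the estimator that Lemma \ref{Lemma: Upper} provides for $W$ and $f$. Decreasing $c$ if necessary, we show that each term on the right of \eqref{Eq: Upper} is $\lesssim e^{-c\varepsilon\theta n}\Risk$.

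\textbf{Pairs in which neither input hides the other:} Use part 2 of Lemma \ref{Lemma: Gap} and \eqref{Eq: Lower Pair}.

\textbf{Pairs in which $j$ hides $i$ (or the reverse):} By $O_{ij}^W\le\pi_i$ and \eqref{Eq: Lower Star}:
$$O_{ij}^W(f_i-f_j)^2\lesssim\big(\pi_iF_i^V+e^{mD(V_i\|V_j)-L_{ij}}\big)\Risk.$$
The first summand is $\lesssim e^{-c\varepsilon\theta n}$ by part 1 of Lemma \ref{Lemma: Gap}, because $\pi_iF_i^W\le1$. The second is at most $e^{-\theta nd_{ij}/2}$ by \eqref{Eq: H2}.

\textbf{Terms with $j=k(i)\ne i$:} Here $\pi_jp_j^W(\tau^i)\ge\pi_ip_i^W(\tau^i)$. So \eqref{Eq: Typical} gives $d_{ij}<\infty$ and $L_{ij}\ge nd_{ij}-O(1)$. Since $\theta n\ge K\log n$, it follows that $j$ hides $i$ for large $n$. Evaluating the ratio that defines $F_i^W$ at $\tau^i$ gives $F_i^W\gtrsim e^{nd_{ij}}/\pi_j$. Therefore \eqref{Eq: Lower Star}, Lemma \ref{Lemma: Gap}, and \eqref{Eq: H2} yield:
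$$\frac{(f_i-f_j)^2}{F_i^W}\lesssim\Big(\frac{F_i^V}{F_i^W}+e^{mD(V_i\|V_j)-nd_{ij}}\Big)\Risk\lesssim\big(e^{-c\varepsilon\theta n}+e^{-\theta nd_{ij}}\big)\Risk.$$

The average variance of $h$ is thus at most $n^Ce^{-c\varepsilon\theta n}\Risk$, uniformly in $\pi$ and $g$. This is at most $\Risk$ once $K\ge C/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Rate}]
Suppose that $R=\infty$. Then for each $i\ne j$, either $V_i=V_j$, or $W_i$ and $W_j$ have disjoint supports. One output of $W$ therefore determines the row $V_X$, and every $V^{(m)}$ is a degraded version of $W$.

Part 1 was proved in section \ref{Sec: Necessary}, and parts 2 and 3 are trivial if $R=0$. So let $0<R<\infty$. If $W_i=W_j$, then $V_i=V_j$, and deleting input $j$ changes neither $m^\star(n)$ nor the ratios that define $R$. Hence we may assume that the rows of $W$ are distinct.

Put $m=\lfloor(1-\varepsilon)Rn\rfloor$, so that \eqref{Eq: H1} holds. If $d_{ij}<\infty$, then dividing $R\psi_V(t)\le\psi_W(t)$ by $t$ and letting $t\to0$ gives $R\,D(V_i\|V_j)\le d_{ij}$. Thus \eqref{Eq: H2} holds with $\theta=\varepsilon$. For part 2, apply Proposition \ref{Prop: Slack} with $\varepsilon=\theta=\sqrt{K(\log n)/n}$. Under the hypothesis of part 3, \eqref{Eq: H2} holds with a constant $\theta>0$, and we take $\varepsilon=K(\log n)/(\theta n)$. In both cases the $q-1$ extra looks cost only $O(1)$.
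\end{proof}

\section{General outputs and additive monotones}
\label{Sec: Extensions}

\subsection{Approximation by finite channels}

A kernel with unbounded likelihood ratios is not a degraded version of any finite, strictly positive channel. In the less noisy preorder, approximation from both sides is nevertheless possible.

\begin{lemma}[Two-Sided Approximation]
\label{Lemma: Approx}
For every regular kernel $T$ and every $\zeta>0$, there are finite, strictly positive channels $T^+\LN T\LN T^-$ with $|D_\alpha(T^\pm)-D_\alpha(T)|\le\zeta$ for all $\alpha\in\A$.
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_q)$ be the densities of the rows with respect to their sum. They are positive almost everywhere. On the compact set of all $(v,Q)$ with $v\in\R^q$, $\sum_xv_x=0$, $\|v\|=1$, and $Q\in\P_q$, put:
$$G_T(v,Q)=\int\frac{(v\cdot u)^2}{Q\cdot u}.$$
Then $\chi^2(PT\|QT)=\|P-Q\|^2G_T(v,Q)$ for $v=(P-Q)/\|P-Q\|$. The integrand is at most the integrable function $\sum_{i,k}u_i^2/u_k$, so $G_T$ is continuous.

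Quantize the output along increasingly fine finite partitions that generate the $\sigma$-algebra of $u$, and discard null cells. The resulting functions $G$ increase to $G_T$, by Jensen's inequality, martingale convergence, and Fatou's lemma. By Dini's theorem the convergence is uniform.

The rows of $T$ have a common component of mass $\xi=\int\min_xu_x>0$. So $T$ is a degraded version of an erasure channel, and $G_T(v,Q)\le(1-\xi)\sum_xv_x^2/Q_x$ whenever this sum is finite. As $\delta\downarrow0$, the continuous functions $G_{S_\delta}$ increase to that sum. By compactness, there are $\delta,c>0$ with $G_{S_\delta}\ge G_T+c$.

For small $w>0$, choose a quantization $T^-$ with $G_{T^-}\ge G_T-cw$. Let $T^+$ use $S_\delta$ with probability $w$ and $T^-$ otherwise, on disjoint output alphabets. Then $G_{T^+}=wG_{S_\delta}+(1-w)G_{T^-}$, so $G_T\le G_{T^+}\le G_T+O(w)$. Proposition \ref{Prop: Chi} gives the claimed ordering.

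The $\chi^2$-divergences of $T^\pm$ and $T$ differ by $O(w)\|P-Q\|^2$. In \eqref{Eq: Star Average} we have $\E\|e_x-\pi\|^2\le2(1-\beta_x)$. In \eqref{Eq: Pair Average} the corresponding weight is $2\E[\lambda(1-\lambda)]=t(1-t)$. Thus $\Phi_\alpha$ changes by $O(w)|\max_x\alpha_x-1|$. Since $\Phi_\alpha(T)\ge\xi$ on $\A$, the divergence $D_\alpha$ changes by $O(w)$ uniformly in $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: General}]
The upper bound was proved in section \ref{Sec: Necessary}. If $R=\infty$, then all rows of $V$ are equal and there is nothing to prove. So we may assume that $0<R<\infty$ and, as before, that the rows of $W$ are distinct. Fix $0<r<R$. Choose $\zeta>0$ with $(r+1)\zeta\le(1-r/R)\inf_{\alpha\in\A}D_\alpha(W)$, and apply Lemma \ref{Lemma: Approx} to $W$ and $V$. For all $\alpha\in\A$:
$$rD_\alpha(V^+)\le\tfrac rRD_\alpha(W)+r\zeta\le D_\alpha(W)-\zeta\le D_\alpha(W^-).$$
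By Theorem \ref{Thm: Rate}, $(W^-)^{(n)}\LN(V^+)^{(m)}$ for some $m=rn-o(n)$. Tensorization, restricted to equal inputs, gives $W^{(n)}\LN(W^-)^{(n)}$ and $(V^+)^{(m)}\LN V^{(m)}$. Hence $m^\star(n)\ge rn-o(n)$.
\end{proof}

\subsection{Representation of additive monotones}

The passage from a large sample theorem to an integral representation follows the scheme of \cite{MPST}.

\begin{proof}[Proof of Theorem \ref{Thm: Additive}]
Parametrize the pairs by $t\in(0,1)$. Parametrize the stars centered at $x$ by $\beta=(1-s)e_x+s\gamma$, where $s\in(0,1]$ and $\gamma$ is a pmf on $\X\setminus\{x\}$. Adding the points with $t\in\{0,1\}$ and with $s=0$ produces a compact space $\bar\A$. For strictly positive $W$, the map $\alpha\mapsto D_\alpha(W)$ extends to a continuous function $\hat W$ on $\bar\A$. Its values at the added points are $D(W_i\|W_j)$, $D(W_j\|W_i)$, and $\sum_k\gamma_kD(W_x\|W_k)$.

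($2\Rightarrow1$) The function $\hat W$ is bounded and additive in $W$. It is monotone in $W$ by Proposition \ref{Prop: Monotone}.

($1\Rightarrow2$) If $\hat W\ge\hat V$, then $R(W,V)\ge1$. Theorem \ref{Thm: Rate} gives $n\Psi(W)\ge(n-o(n))\Psi(V)$, and so $\Psi(W)\ge\Psi(V)$. By additivity, $\hat W\mapsto\Psi(W)$ therefore extends to a well-defined, positive, $\mathbb Q$-linear map on the rational span $E$ of the functions $\hat W$. This span contains a strictly positive function.

For $\phi\in C(\bar\A)$, put $N(\phi)=\inf\{\Psi(\phi'):\phi'\in E,\ \phi'\ge\phi\}$. The functional $N$ is finite, monotone, subadditive, Lipschitz, and homogeneous over the positive rationals. Hence it is sublinear. The Hahn-Banach theorem provides a linear functional below $N$. This functional is positive, and it agrees with $\Psi$ on $E$ because $E=-E$. By the Riesz representation theorem it is a finite measure on $\bar\A$. Its restriction to $\A$ is $\sigma$, and the added points contribute the KL terms.
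\end{proof}

\section{Less noisy domination by symmetric channels}
\label{Sec: Symmetric}

\subsection{The minimum entry criterion}

\begin{proof}[Proof of Theorem \ref{Thm: Symmetric}]
Let $W=S_{(q-1)\nu}$, with $\kappa>1$ as in \eqref{Eq: Phi Symmetric}. As observed in \cite{MP}, every row of $V$ is a convex combination of rows of $W$. For a pair $\alpha$, the quantity $\Phi_\alpha$ is jointly concave in the two rows involved. Hence $\Phi_\alpha(V)\ge\Phi_\alpha(W)$, that is, $D_\alpha(V)\le D_\alpha(W)$.

Now consider a star with $\beta=(1-s)e_x+s\gamma$, and put $u=s\log\kappa$. By the inequality of arithmetic and geometric means, $\Phi_\alpha(V)\le\sum_k\gamma_k\sum_yV_x(y)^{1+s}V_k(y)^{-s}$. Each inner sum is jointly convex in the two rows, so it is at most its value at two distinct rows of $W$. This gives the first bound below. The second follows from \eqref{Eq: Phi Symmetric} and $e^{-\gamma_ku}\ge1-\gamma_ku$:
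\begin{equation}
\Phi_\alpha(V)-1\le\frac{\kappa(e^u-1)-(1-e^{-u})}{\kappa+q-1},\qquad
\Phi_\alpha(W)-1\ge\frac{\kappa(e^u-1)-u}{\kappa+q-1}.
\end{equation}
Admissible stars have $s\le1$, so $\kappa\ge e^u$. Four times the second numerator minus three times the first is therefore at least:
$$e^{2u}-e^u-4u+3-3e^{-u}.$$
This function and its derivative vanish at $0$, and its second derivative $4e^{2u}-e^u-3e^{-u}$ is non-negative for $u\ge0$. Thus $\Phi_\alpha(W)\ge1+\frac34(\Phi_\alpha(V)-1)\ge\Phi_\alpha(V)^{3/4}$, and $R(W,V)\ge\frac34$.

For sharpness, let $V^*$ have first row $W_1$ and all other rows $W_2$. Take the star with $x=1$, $s=1$, and $\gamma$ uniform. As $q\to\infty$ with $\kappa$ fixed:
\begin{equation}
\frac{D_\alpha(W)}{D_\alpha(V^*)}\longrightarrow\frac{\kappa(\kappa-1)-\log\kappa}{\kappa(\kappa-1)-(1-1/\kappa)}.
\end{equation}
The right side tends to $\frac34$ as $\kappa\downarrow1$.
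\end{proof}

The channel $V^*$ illustrates two further points. First, any two of its rows are either equal or form a pair of rows of $W$, so no divergence between two rows obstructs domination at rate $1$. Yet $R(W,V^*)<1$ for every $q\ge3$, because $(q-1)\kappa^{-1/(q-1)}<\kappa^{-1}+q-2$. So the stars that involve three or more rows cannot be dropped from $\A$.

Second, let $Q=e_1$ and let $P$ be uniform on the other inputs. Then $\chi^2(PV^*\|QV^*)\ge(1-q\nu)^2/\nu$, while $\chi^2(PS_\delta\|QS_\delta)\le1/\delta$ for $\delta\le\frac{q-1}{q}$. With a single look, $S_\delta\LN V^*$ therefore forces $\delta\le\nu/(1-q\nu)^2$.

\subsection{Optimality of the logarithmic term}

\begin{proposition}[A Logarithmic Loss]
\label{Prop: Log}
Let $q=3$ and $W=S_\delta$ with $0<\delta<\frac23$. Let $V_1=\mathsf{Bernoulli}(p)$ and $V_2=V_3=\mathsf{Bernoulli}(p^2)$. For all sufficiently small $p>0$, we have $m^\star(n)=Rn-\Theta(\log n)$.
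\end{proposition}

\begin{proof}
We first show that $R$ is attained at $\alpha^*=(2,-\frac12,-\frac12)$. Here $\Phi_\alpha(V)=p^{2-\alpha_1}+(1-p)^{\alpha_1}(1-p^2)^{1-\alpha_1}$. Fix $\zeta\in(0,1)$ and let $p\to0$. Then $D_{\alpha^*}(V)\to\log2$. By the monotonicity of R\'enyi divergence in its order, $D_\alpha(V)\to0$ uniformly over admissible $\alpha$ with $\alpha_1\le2-\zeta$. These exponents thus give larger ratios than $\alpha^*$ when $p$ is small.

For $\alpha_1=2-z$ with $0\le z\le\zeta$ and small $p$, we have:
$$\log\Phi_\alpha(V)\le\Big(1-\frac z{2\zeta}\Big)\log\Phi_{\alpha^*}(V),\qquad\log\Phi_\alpha(W)\ge(1-Cz)\log\Phi_{\alpha^*}(W),$$
where $C$ depends only on $\delta$. The first bound uses the convexity of $\log\Phi_\alpha(V)$ in $\alpha_1$. The second holds because \eqref{Eq: Phi Symmetric} is smooth and, for given $\alpha_1$, is smallest when $\alpha_2=\alpha_3$. Choosing $\zeta<1/(2C)$ proves the claim.

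The KL divergences between rows of $V$ tend to zero with $p$, while $R$ stays bounded. So part 3 of Theorem \ref{Thm: Rate} gives the lower bound on $m^\star(n)$.

For the upper bound, take $P=e_1$ and $Q=(e_2+e_3)/2$. Then:
$$1+\chi^2(PV^{(m)}\|QV^{(m)})=\Phi_{\alpha^*}(V)^m,\qquad1+\chi^2(PW^{(n)}\|QW^{(n)})=\Phi_{\alpha^*}(W)^n\,\E\bigg[\frac1{\cosh(\frac12Z_n\log\kappa)}\bigg].$$
Here $Z_n$ is the number of $2$'s minus the number of $3$'s in $n$ independent draws from the pmf proportional to $W_1^2/\sqrt{W_2W_3}$. It is a lazy simple random walk, so each of its values has probability $O(n^{-1/2})$. The expectation is therefore $O(n^{-1/2})$. By Proposition \ref{Prop: Chi}, $m^\star(n)\le Rn-(\log n)/(2D_{\alpha^*}(V))+O(1)$.
\end{proof}

The same channels separate the two preorders. As $p\to0$, the less noisy rate tends to $D_{\alpha^*}(W)/\log2>0$. The R\'enyi divergence of order $3$ between $V_1$ and $V_2$ tends to infinity, so the best rate for degradation tends to zero.

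\section{Conclusion}
\label{Sec: Conclusion}

A lower bound on the number of repeated measurements, proved by bounding mutual information under one noise model, can now be moved to another at a known price. The price is the ratio \eqref{Eq: R}, and no better ratio is valid for all problems. When the first model is the $q$-ary symmetric channel, \eqref{Eq: Phi Symmetric} makes the numerator explicit and Theorem \ref{Thm: Symmetric} bounds the ratio using only a minimum entry.

These results concern many looks, and their error terms depend on the channels. They do not give a new test for domination with a single look. We also do not know whether the $O(\log n)$ error term persists when a KL divergence attains the rate.

\end{document}
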